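\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Cnum{\mathbb{C}}
\def\Hnum{\mathbb{H}}
\def\Onum{\mathbb{O}}
\def\u{\mathbf{u}}
\def\cc{\mathbf{c}}
\def\e{\mathbf{e}}
\def\Lm{\mathrm{L}}
\def\Rm{\mathrm{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of integrable evolution equations\\ of all orders over the octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrable polynomial evolution equations for an octonion variable are classified at every order and every positive scaling weight. Having one higher symmetry, and having a non-degenerate Lax pair, are each shown to be equivalent to membership in the KdV, potential KdV or mKdV hierarchy built from the anticommutator product. In the mKdV-type families found by Anco, Lam and Wolf, only one equation, up to scaling, is integrable in either sense. The symmetry classification for a quaternion variable is obtained along the way. The method locates the poles of formal multi-wave solutions.
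\end{abstract}

\section{Introduction}\label{sec:intro}

The Korteweg-de Vries (KdV) and modified Korteweg-de Vries (mKdV) equations head two of the ten hierarchies which, by a theorem of Sanders and Wang \cite{SW,MNW}, exhaust the nonlinear scalar polynomial evolution equations with a positive scaling weight and a higher symmetry.

Their multi-component versions are governed by algebraic structures. Jordan algebras and triple systems give integrable systems of KdV and mKdV type \cite{Svi,SheSok}. Equations on associative algebras were studied by Olver and Sokolov \cite{OS}, and Olver and Wang \cite{OW} classified them at all orders for the free associative algebra. Rotation-invariant systems for a scalar and a vector have been classified at orders two and three \cite{TW}. These results do not decide the case of the octonions $\Onum$, which are not associative, or of the quaternions $\Hnum$, which obey identities that the free algebra does not.

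Octonion KdV and mKdV equations were studied in \cite{RSV,FRS}. Anco, Lam and Wolf \cite{ALW} then ran a computer search for third-order octonion equations having KdV or mKdV weight and a Lax pair of low order. Besides the KdV and potential KdV equations, they obtained the families
\begin{align}
\u_t &= \u_{xxx}+(\beta-3\alpha^2)\{\u^2,\u_x\}+\beta\u\u_x\u, \label{fam1}\\
\u_t &= \u_{xxx}+(\beta-6\alpha^2)\{\u^2,\u_x\}+\beta\u\u_x\u+\alpha[\u,\u_{xx}], \label{fam2}
\end{align}
with $\alpha\neq0$. They proposed fifth-order equations and the Ibragimov-Shabat weight as the next cases to examine.

The present paper treats all orders and all positive weights at once. Give $\u_i=\partial_x^i\u$ the weight $w+i$, where $w>0$, and consider
\begin{equation}\label{eqn}
\u_t=\u_n+f[\u],\qquad n\geq2 .
\end{equation}
Here $f\neq0$ is a real linear combination of products of two or more of the $\u_i$, bracketed in any way, and each product has weight $w+n$.

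A \emph{flow of order $m\geq2$} of \eqref{eqn} is a commuting equation $\u_\tau=\u_m+g$, where $g$ is any polynomial in the components of the $\u_i$ without constant or linear terms. It is a \emph{higher symmetry} if $m\neq n$.

A \emph{Lax pair} consists of differential operators $L$ and $M$ with $L_t=[M,L]$ on solutions. Their coefficients are square matrices of any size, polynomial in the components of the $\u_i$. They are homogeneous of weights $d$ and $n$, and reduce at $\u=0$ to $\partial_x^d$ and $\mu\partial_x^n$ for a scalar $\mu$. The part of $L$ linear in $\u$, evaluated at $\u=\cc e^{\xi x}$, maps $e^{kx}$ to $\Lambda(\xi,k)(\cc)\,e^{(k+\xi)x}$. We call the pair \emph{non-degenerate} if
\begin{equation}\label{nondeg}
\cc\mapsto\Lambda(\zeta-1,1)(\cc)\ \text{ is injective on $\Onum\otimes\Cnum$ for some $\zeta\neq1$ with $\zeta^d=1$.}
\end{equation}
This says that the scattering of $e^{kx}$ into $e^{\zeta kx}$ determines $\u$ in the linear approximation.

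\begin{thm}\label{thm:O}
For an octonion equation \eqref{eqn}, the following are equivalent.
\begin{itemize}
\item[(a)] It has a higher symmetry.
\item[(b)] It has a non-degenerate Lax pair.
\item[(c)] After a real scaling of $\u$, it is a flow of one of the equations
\begin{align}
\u_t&=\u_{xxx}+3(\u^2)_x, \label{kdv}\\
\u_t&=\u_{xxx}+3\u_x^2, \label{pkdv}\\
\u_t&=\u_{xxx}+3\sigma\{\u^2,\u_x\},\qquad\sigma=\pm1. \label{mkdv}
\end{align}
\end{itemize}
Each of these equations has exactly one flow of every odd order $n\geq3$, and none of even order.
\end{thm}

\begin{thm}\label{thm:H}
A quaternion equation \eqref{eqn} has a higher symmetry if and only if, after a real scaling of $\u$, it is a flow of \eqref{kdv}, \eqref{pkdv}, \eqref{mkdv}, or of
\begin{align}
\u_t&=\u_{xxx}+3[\u,\u_{xx}]-6\u\u_x\u, \label{mkdv2}\\
\u_t&=\u_{xxx}+3(\u\u_x)_x+3\u^2\u_x, \label{burgers}
\end{align}
or of \eqref{burgers} with all products reversed.
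\end{thm}

Equations \eqref{kdv}--\eqref{burgers} themselves are known \cite{Svi,OS,RSV}. What is new is the completeness of the two lists, and the equivalence of (a) and (b). Over the octonions this has the following consequences:
\begin{itemize}
\item the family \eqref{fam1} is integrable only for $\beta=0$, and the family \eqref{fam2} never is;
\item at order five or higher there are only the flows of \eqref{kdv}--\eqref{mkdv}, so there is no equation of Sawada-Kotera, Kaup-Kupershmidt or Kupershmidt type;
\item there is no integrable equation of Burgers or Ibragimov-Shabat type.
\end{itemize}
The first item does not contradict the computations in \cite{ALW}. The Lax pairs given there for \eqref{fam1}--\eqref{fam2} have $L$ of weight one and $M$ of differential order zero. The substitution $\psi\to e^{\lambda x}\psi$ therefore removes the spectral parameter from $L\psi=\lambda\psi$, $\psi_t=M\psi$. Pairs of this kind are known to occur for non-integrable equations \cite{Sak}.

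Our method combines the symbolic calculus of \cite{SW,MNW}, the principle of Zakharov and Schulman \cite{ZS} that amplitudes vanish on resonant manifolds, and canonical conserved densities \cite{MSS}. The reduction to low order is modelled on \cite{SW}. Here non-commutativity takes it all the way to order three, through a four-wave identity resembling the bootstrap relation of factorized scattering \cite{Dor}. The only classification result that we quote is the scalar one at order three.

Section~\ref{sec:method} sets up the method, and Section~\ref{sec:reduce} reduces the problem to third order. Section~\ref{sec:tests} derives conditions on third-order equations, which are solved in Sections~\ref{sec:kdv}--\ref{sec:is}. The hierarchies and their Lax pairs are given in Section~\ref{sec:results}, and Section~\ref{sec:conclude} has some closing remarks.

Bold symbols denote octonions or quaternions, complexified when necessary, and $\{\ ,\ \}$ is the anticommutator. We identify $\Hnum\otimes\Cnum\subset\Onum\otimes\Cnum$ with the $2\times2$ matrices, with matrix units $E_{ij}$. The product identities that we use are collected in the Appendix. Unless stated otherwise, the arguments apply to both algebras.

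\section{Outline of method}\label{sec:method}

\subsection{Resonance polynomials}

For a finite index set $I$, put $\xi_I=\sum_{i\in I}\xi_i$ and $\Omega_I=\sum_{i\in I}\xi_i^n$. Define $G_n(I)=\xi_I^n-\Omega_I$, also written $G_n(\xi_1,\dots,\xi_j)$. Throughout, $\delta=\xi_1+\xi_2$. For odd $n$,
\begin{equation}\label{Gexp}
G_n(\xi_1,\xi_2)=-n\xi_1^{n-1}\delta+O(\delta^2),\qquad
G_n(\xi_1,\xi_2,\xi_3)=n(\xi_3^{n-1}-\xi_1^{n-1})\delta+O(\delta^2).
\end{equation}
The following facts are due to Beukers (see \cite{SW,MNW}). We include the short proof.

\begin{lem}\label{lem:G}
Let $j\geq3$. Then $G_n(\xi_1,\dots,\xi_j)$ is irreducible over $\Cnum$, unless $j=3$ and $n$ is odd. In that case it is $(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$ times a factor of degree $n-3$, which is irreducible if $n>3$. For $m\neq n$, $G_m$ and $G_n$ have no common nonlinear irreducible factor.
\end{lem}

\begin{proof}
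At a singular point of the projective hypersurface $G_n=0$, the ratios $\xi_i/\xi_I$ are $(n-1)$th roots of unity with sum $1$. So there are finitely many such points, which gives irreducibility for $j\geq4$.

For $j=3$, two of the three ratios must be opposite. Hence the curve is smooth for even $n$. For odd $n$ it is smooth off the three lines. By \eqref{Gexp}, $G_n/\delta$ has only simple zeros on the line $\delta=0$, so the residual curve is smooth on the lines too. A smooth plane curve is irreducible.

Nonlinear factors for different orders have different degrees, except for $j=3$ and orders $n$, $n+3$ with $n$ even. On $\delta=0$ these two factors are proportional to $\xi_1^n$ and $(\xi_3^{n+2}-\xi_1^{n+2})/(\xi_3^2-\xi_1^2)$, so they differ.
\end{proof}

\subsection{Multi-wave solutions}

Let $\varepsilon_i$ be commuting parameters with $\varepsilon_i^2=0$, and let $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. The \emph{symbol} $f^{(j)}(\xi_1,\cc_1;\dots;\xi_j,\cc_j)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_je^{(\xi_1+\dots+\xi_j)x}$ in $f[\sum\varepsilon_i\cc_ie^{\xi_ix}]$. It is polynomial in the $\xi_i$ and multilinear in the $\cc_i$, and it determines the part of $f$ of degree $j$. The series
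\begin{equation}\label{wave}
\u=\sum_{I\neq\emptyset}\varepsilon_IU_Ie^{\theta_I},\qquad\theta_I=\xi_Ix+\Omega_It,\qquad U_i=\cc_i,
\end{equation}
solves \eqref{eqn} exactly when, for $|I|\geq2$,
\begin{equation}\label{rec}
G_n(I)\,U_I=-N_I,\qquad N_I=\sum f^{(j)}(\xi_{J_1},U_{J_1};\dots;\xi_{J_j},U_{J_j}).
\end{equation}
The sum runs over the partitions of $I$ into $j\geq2$ blocks. This determines each $U_I$ as a rational function of the $\xi_i$.

For any $m\geq2$, replace $(n,f)$ by $(m,g)$ in \eqref{rec} and keep the same $U_I$. This defines rational symbols $g^{(j)}$ recursively. After $\cc_i\to\cc_ie^{\xi_i^m\tau}$, the series \eqref{wave} solves both \eqref{eqn} and the formal flow $\u_\tau=\u_m+g$. The commutator of the two flows therefore vanishes on \eqref{wave}, and so its symbols vanish, by induction on the degree. In degree $j$ this reads
\begin{equation}\label{comm}
G_n\,g^{(j)}-G_m\,f^{(j)}=\text{a sum of compositions of symbols of lower degree.}
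\end{equation}
Since \eqref{comm} determines $g^{(j)}$, a flow of order $m$ is unique, and it has the same $U_I$ as \eqref{eqn}. In particular, any two flows commute.

The flow exists exactly when all $g^{(j)}$ are polynomial. Indeed, $g^{(j)}$ is homogeneous of degree $m-(j-1)w$, so only finitely many are then non-zero. By the recursion, they are real combinations of products of the $\cc_i$. Thus every flow again has the form \eqref{eqn}.

We call the equation \emph{tame} if
\begin{itemize}
\item[(T1)] the denominator of every $U_I$ is a product of linear forms;
\item[(T2)] $U_{123}$ has at most a simple pole along $\delta=0$.
\end{itemize}
Tameness is shared by all flows. By (T1) and \eqref{rec}, $N_I$ vanishes on every nonlinear component of $G_n(I)=0$.

Write $U_{12}=\Phi(\xi_1,\cc_1;\xi_2,\cc_2)$, so that $f^{(2)}=-G_n\Phi$. Let $Z$ be the coefficient of $\delta^{-2}$ in $\Phi(\xi_{12},U_{12};\xi_3,\cc_3)$. For even $n$, both $U_{12}$ and $U_{123}$ are regular along $\delta=0$, and $Z=0$. For odd $n$, \eqref{Gexp} and \eqref{rec} give
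\begin{equation}\label{Z}
U_{123}=\frac{\xi_3^{n-1}}{\xi_3^{n-1}-\xi_1^{n-1}}\,\frac{Z}{\delta^2}+O(\delta^{-1}).
\end{equation}
Hence (T2) is equivalent to $Z=0$.

\begin{prop}\label{prop:sym}
An equation with a higher symmetry is tame.
\end{prop}

\begin{proof}
Suppose (T1) holds for the proper subsets of $I$. By \eqref{rec} for the two flows, a nonlinear irreducible factor of the denominator of $U_I$ divides both $G_n(I)$ and $G_m(I)$. For $|I|\geq3$ this contradicts Lemma~\ref{lem:G}, and for $|I|=2$ all factors are linear.

If $n$ or $m$ is even, (T2) holds. Otherwise \eqref{Z} holds for both $n$ and $m$, which forces $Z=0$.
\end{proof}

\begin{prop}\label{prop:flow}
Suppose the equation is tame, $m\geq3$ is odd, and $G_m(\xi_1,\xi_2)U_{12}$ is polynomial. Then the flow of order $m$ exists.
\end{prop}

\begin{proof}
The symbol $g^{(2)}$ is polynomial by hypothesis. Suppose the symbols of degree less than $j$ are polynomial. Then $G_ng^{(j)}$ is polynomial by \eqref{comm}, while $g^{(j)}$ has poles only on hyperplanes by \eqref{rec} and (T1). By Lemma~\ref{lem:G} and symmetry, only the case $j=3$ and the plane $\delta=0$ remain. Up to terms regular there,
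\[
g^{(3)}=-G_m(\xi_1,\xi_2,\xi_3)\,U_{123}+G_m(\xi_{12},\xi_3)\,\Phi(\xi_{12},U_{12};\xi_3,\cc_3).
\]
Both factors $G_m$ vanish on $\delta=0$. They multiply at most simple poles, by (T2) and $Z=0$.
\end{proof}

\subsection{Lax pairs}

\begin{prop}\label{prop:lax}
An equation with a non-degenerate Lax pair is tame.
\end{prop}

\begin{proof}
On the solution \eqref{wave}, write $L=\partial_x^d+\sum_K\varepsilon_Ke^{\theta_K}L_K(\partial_x)$, and define $M_K$ in the same way. Then $L_K(k)$ equals $\Lambda(\xi_K,k)(U_K)$ plus a polynomial in $k$, the $\xi_i$, and the $U_J$ with $J\subsetneq K$. Put $\Delta(\xi)=(k+\xi)^d-k^d$, which is a product of linear forms.

The matrix series $\psi=e^{kx+\mu k^nt}\sum_I\varepsilon_I\psi_Ie^{\theta_I}$, with $\psi_\emptyset=1$, solves $L\psi=k^d\psi$ when
\begin{equation}\label{psix}
\Delta(\xi_I)\,\psi_I=-\sum_{J\subsetneq I}L_{I\setminus J}(k+\xi_J)\,\psi_J .
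\end{equation}
By the Lax equation, $\psi_t-M\psi$ solves the same eigenvalue problem. Its leading coefficient is zero, so it vanishes:
\begin{equation}\label{psit}
\big(\Omega_I+\mu k^n-\mu(k+\xi_I)^n\big)\,\psi_I=\sum_{J\subsetneq I}M_{I\setminus J}(k+\xi_J)\,\psi_J .
\end{equation}

Let $|I|\geq2$, and let $H$ be the hyperplane $\xi_I=(\zeta-1)k$, parametrized by the $\xi_i$. By \eqref{psix}, no $\psi_J$ with $J\subsetneq I$ has a pole along $H$. The factor on the left of \eqref{psit} is not identically zero on $H$. Hence $\psi_I$ has no pole along $H$. Since $\Delta(\xi_I)=0$ on $H$, the right side of \eqref{psix} vanishes there. By homogeneity, this gives
\begin{equation}\label{onH}
k^{d-w}\Lambda(\zeta-1,1)(U_I)=-\big(L_I(k)-\Lambda(\xi_I,k)(U_I)\big)-\sum_{\emptyset\neq J\subsetneq I}L_{I\setminus J}(k+\xi_J)\,\psi_J\quad\text{on }H .
\end{equation}
The right side involves only $U_J$ and $\psi_J$ with $J\subsetneq I$. By \eqref{nondeg}, \eqref{onH} and \eqref{psix}, induction shows that all $U_I$ and $\psi_I$ have products of linear forms as denominators. This is (T1).

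For (T2) we may take $n$ odd. Let $\Lambda_M$ be the analogue of $\Lambda$ for $M$. For $|I|=1$, \eqref{psix} and \eqref{psit} give
\[
\Delta(\xi)\Lambda_M(\xi,k)=-\big(\xi^n+\mu k^n-\mu(k+\xi)^n\big)\Lambda(\xi,k).
\]
For $I=\{1,2\}$, both factors multiplying $\psi_{12}$ are $O(\delta)$. Eliminating $\psi_{12}$ and using the last relation yields
\[
G_n(\xi_1,\xi_2)\,\Lambda(\delta,k)(U_{12})=O(\delta).
\]
By \eqref{Gexp}, $L_{12}$ is therefore regular along $\delta=0$.

Now take $I=\{1,2,3\}$ in \eqref{onH}, where $(\zeta-1)k=\xi_3+\delta$. Along $\delta=0$, the quantities $U_{12},\psi_3,\psi_{12},\psi_{13},\psi_{23}$ have at most simple poles, by \eqref{psix}. The quantities $\psi_1$, $\psi_2$ and $L_K$ with $|K|\leq2$ are regular. So the right side of \eqref{onH} has at most a simple pole, and hence so does $U_{123}$.
\end{proof}

\section{Reduction to third order}\label{sec:reduce}

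Let \eqref{eqn} be tame, with quadratic part $\sum p_{ij}\u_i\u_j$. The polynomial $p(\xi,\eta)=\sum p_{ij}\xi^i\eta^j$ is real and homogeneous of degree $D=n-w$, and
\[
f^{(2)}=p(\xi_1,\xi_2)\cc_1\cc_2+p(\xi_2,\xi_1)\cc_2\cc_1 .
\]
Put $\varphi=p/G_n$. Its poles on $\xi\eta(\xi+\eta)=0$ are at most simple. Let $S$ be the finite set of $\rho\in\Cnum\setminus\{0,-1\}$ at which $\varphi(1,\rho)$ has a pole. We show that $S$ is empty. Let $\omega=e^{2\pi i/3}$.

\medskip\noindent\textbf{Step (1): a three-wave condition.}
Take $(\cc_1,\cc_2,\cc_3)=(E_{11},E_{12},E_{22})$. Only products taken in this order survive, so $N_{123}$ is $E_{12}$ times a polynomial minus
\[
Y=p(\xi_{12},\xi_3)\,\varphi(\xi_1,\xi_2)+p(\xi_1,\xi_{23})\,\varphi(\xi_2,\xi_3).
\]
Hence $Y$ is locally bounded on the nonlinear component of $G_n(\xi_1,\xi_2,\xi_3)=0$. This component contains every zero that lies off the planes $\xi_i+\xi_j=0$.

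\medskip\noindent\textbf{Step (2): $S\subset\{\omega,\omega^2\}$.}
A multiple root of $G_n(1,\rho)$ satisfies $(1+\rho)^{n-1}=\rho^{n-1}=1$, so it is $\omega$ or $\omega^2$. It is at most double, since $(1+\rho)^{n-2}=\rho^{n-2}$ cannot hold as well.

Let $\rho\in S\setminus\{\omega,\omega^2\}$. Then $p(1,\rho)\neq0$, and $\rho\neq-2$ because $G_n(1,-2)\neq0$. The point $(1,\rho,\rho(1+\rho))$ is a zero of
\[
G_n(\xi_1,\xi_2,\xi_3)=G_n(\xi_1,\xi_2)+G_n(\xi_{12},\xi_3),
\]
and it lies off the three planes. The first term of $Y$ is unbounded there, so the second must be too. This means $1+\rho\in S$.

Since $S$ is finite, iteration gives $\rho+j\in\{\omega,\omega^2\}$ for some $j\geq1$. Hence $|\rho|>1$. Replacing $p(\xi,\eta)$ by $p(\eta,\xi)$ and exchanging $\xi_1,\xi_3$ preserves the condition of Step (1) and inverts $S$. So $|1/\rho|>1$ as well, which is a contradiction.

\medskip\noindent\textbf{Step (3): exclusion of $\omega$ and $\omega^2$.}
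Since $\varphi$ is real, its poles at these two points have the same order $h\leq2$. Suppose $h\geq1$. We have
\[
G_{3+2h}(\xi,\eta)=(3+2h)\,\xi\eta(\xi+\eta)(\xi^2+\xi\eta+\eta^2)^h .
\]
By Proposition~\ref{prop:flow} we may replace the equation by its flow of order $3+2h$. Then $n\in\{5,7\}$, and
\[
\alpha=p(1,\omega)\neq0,\qquad\beta=p(\omega,1)=\omega^D\bar\alpha\neq0 .
\]
Define the product $\cc*\cc'=\alpha\cc\cc'+\beta\cc'\cc$.

First apply Step (1) at the point $(1,\omega,\omega^2)$, where $s=\xi_{123}$ vanishes. On the resonant component, \eqref{Gexp} gives $G_n(\xi_1,\xi_2)\sim ns\xi_3^{n-1}$ and $G_n(\xi_2,\xi_3)\sim ns\xi_1^{n-1}$. Since $sY\to0$,
\[
\alpha\,p(1,-1)\big((-1)^D\omega^{2D-2n+2}+\omega^D\big)=0 .
\]
Two cube roots of unity cannot sum to zero, so $p(1,-1)=0$ if $D$ is even. Thus $p(1,-1)+p(-1,1)=0$ for either parity. Consequently $U_{12}$ is regular along $\delta=0$ when $\cc_1=\cc_2$.

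Now fix $\cc_1=\cc_2=\e=E_{11}$. With $(\xi_1,\xi_2,\xi_3)=(1,\delta-1,\eta)$ and $\cc_3=\cc$, define
\begin{equation}\label{T}
T(\eta)\cc=\lim_{\delta\to0}\delta\,U_{123}=-\frac{N_{123}|_{\delta=0}}{n(\eta^{n-1}-1)} .
\end{equation}
This is a combination of $\e\cc$, $\cc\e$ and $\e\cc\e$. Hence $TE_{11}\in\Cnum E_{11}$, and
\[
TE_{22}=0,\qquad TE_{12}=t_+(\eta)E_{12},\qquad TE_{21}=t_-(\eta)E_{21}.
\]

Take four waves, with $\cc_3=\cc$ and $\cc_4=\cc'$, near the point $(1,-1,\eta,\omega\eta)$ for generic $\eta$. This point lies on the irreducible hypersurface $X$ given by
\[
G_n(\xi_1,\xi_2,\xi_3,\xi_4)=G_n(\xi_3,\xi_4)+G_n(\xi_1,\xi_2,\xi_{34})=0 ,
\]
on which $N_{1234}=0$. The only coefficients that can be unbounded there are $U_{34}$, $U_{123}$, $U_{124}$ and, for $i=1,2$,
\[
U_{i34}=\Phi(\xi_i,\e;\xi_{34},U_{34})+O(1).
\]
The last formula holds because $G_n(\xi_i,\xi_3,\xi_4)=G_n(\xi_i,\xi_{34})+G_n(\xi_3,\xi_4)$ and $G_n(\xi_3,\xi_4)U_{34}$ is bounded. Collecting the terms that contain $U_{34}$ gives
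\begin{align*}
N_{1234}={}&N_{123}(\xi_1,\e;\xi_2,\e;\xi_{34},U_{34})\\
&+f^{(2)}(\xi_{123},U_{123};\xi_4,\cc')+f^{(2)}(\xi_3,\cc;\xi_{124},U_{124})+O(1).
\end{align*}
On $X$ we have $U_{34}=f^{(2)}(\xi_3,\cc;\xi_4,\cc')/G_n(\xi_1,\xi_2,\xi_{34})$. Multiply by $\delta$ and approach the point along $X$. Since $\xi_{34}\to-\omega^2\eta$, we obtain
\begin{equation}\label{boot}
T(-\omega^2\eta)(\cc*\cc')=(T(\eta)\cc)*\cc'+\cc*(T(\omega\eta)\cc').
\end{equation}

For $(\cc,\cc')=(E_{12},E_{22})$, this gives $t_+(-\omega^2\eta)=t_+(\eta)$. Applied twice, it gives $t_+(\omega\eta)=t_+(\eta)$. For $(\cc,\cc')=(E_{21},E_{12})$, the $E_{22}$ component of \eqref{boot} gives $t_-(\eta)+t_+(\omega\eta)=0$. Therefore $t_++t_-=0$.

On the other hand, let $\eta\to\omega$ in $N_{123}|_{\delta=0}$. Since $G_n(-1,\omega)\neq0$, only the term containing $U_{13}$ is singular, and
\[
G_n(1,\eta)\,N_{123}|_{\delta=0}\to-(-\omega^2)^D\,(\e*\cc)*\e .
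\]
For both $\cc=E_{12}$ and $\cc=E_{21}$ we have $(\e*\cc)*\e=\alpha\beta\,\cc\neq0$. By \eqref{T}, $t_++t_-$ is then not zero. This contradiction shows that $S$ is empty.

\medskip
Thus $G_m\varphi$ is polynomial for every odd $m\geq3$. A linear flow would make all $U_I$ with $|I|\geq2$ vanish, and hence $f=0$. Proposition~\ref{prop:flow} now yields the following result.

\begin{prop}\label{prop:third}
A tame equation has flows of every odd order $m\geq3$. In particular, it is a flow of a tame nonlinear equation of order three.
\end{prop}

\section{Conditions on third-order equations}\label{sec:tests}

From now on $n=3$ and the equation is tame. A term of degree $j\geq2$ carries $3-(j-1)w\leq2$ derivatives. It therefore involves at most two different $\u_i$, and needs no brackets by (A.1).

If $j$ is the lowest degree in $f$, then $U_I=-f^{(j)}/G_3(I)$ for $|I|=j$. By (T1) and Lemma~\ref{lem:G}, we must have $j\leq3$. Hence $w\in\{\frac12,1,\frac32,2,3\}$.

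The real reduction, in which $\u$ is a real function $a$, has a flow of order five. By the theorem of Sanders and Wang (\cite{SW}; see also \cite[Theorem 9]{MNW}), a homogeneous real third-order equation with $w>0$ and such a flow is $a_t=a_{xxx}+f[a]$, where $f[a]$ is zero or one of the following, with $s$ constant:
\begin{equation}\label{scalar}
\begin{aligned}
&w=2:&& saa_x;\\
&w=1:&& 3sa^2a_x,\qquad 3sa_x^2,\qquad 3s(aa_x)_x+3s^2a^2a_x;\\
&w=\tfrac12:&& 3sa^2a_{xx}+9saa_x^2+3s^2a^4a_x .
\end{aligned}
\end{equation}
For $w=3$ and $w=\frac32$, $f$ is a multiple of $\u^2$ or $\u^3$, so these weights are excluded.

The condition $Z=0$ says $f^{(2)}\big(0,f^{(2)}(\xi_1,\cc_1;-\xi_1,\cc_2);\xi_3,\cc_3\big)=0$. Taking $\cc_1=E_{11}$, $\cc_2=E_{12}$, and $\cc_3=E_{22}$ or $E_{11}$, we get
\begin{equation}\label{Zp}
p(1,-1)\,p(0,1)=p(1,-1)\,p(1,0)=0 .
\end{equation}

\subsection{Conserved densities}

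Let $\u$ take values in a subalgebra, and let $V$ be a subspace stable under left and right multiplication by that subalgebra. Linearize the flows of orders three and seven in the directions $v\in V$. This gives $v_t=Pv$ and $v_\tau=Qv$, where
\[
P=\partial_x^3+3A\partial_x^2+3B\partial_x+C,\qquad Q=\partial_x^7+\cdots,\qquad Q_t=[P,Q]+P_\tau .
\]
Write $\simeq$ for equality modulo total $x$-derivatives. The next result is a form of the canonical density conditions of \cite{MSS}.

\begin{prop}\label{prop:dens}
There is an $\mathrm{End}(V)$-valued differential polynomial $\Sigma$, without constant term, such that
\begin{equation}\label{At}
A_t=\Sigma_x+[A,\Sigma].
\end{equation}
If $\dim V=1$, then $A$ and
\[
\rho_1=B-A^2,\qquad\rho_2=C+\Sigma+2A^3-3AB
\]
are conserved densities, that is, their $t$-derivatives are $\simeq0$.
\end{prop}

\begin{proof}
Put $\nabla=\partial_x+A$ and $Y'=Y_x+[A,Y]$. If a differential polynomial $Y$ without constant term has $Y'=0$, then $Y=0$, as its lowest-degree part shows. Write
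\[
P=\nabla^3+P_1\nabla+P_0,\qquad Q=\nabla^7+\sum_{i\geq1}Q_i\nabla^{7-i}.
\]
The operator $P_\tau$ has order at most two. The coefficients of $\nabla^8$ and $\nabla^7$ in $Q_t=[P,Q]+P_\tau$ give $Q_1=0$ and $Q_2=\frac73P_1$. The coefficient of $\nabla^6$ then gives $A_t=\Sigma'$ with $\Sigma=\frac37Q_3-2P_1'-P_0$. This is \eqref{At}.

If $\dim V=1$, then $\partial_t+\Sigma$ commutes with $\nabla$. Put $\hat P_0=P_0+\Sigma$, so that $Q_3=\frac73(\hat P_0+2P_1')$. We then have
\[
\textstyle\sum_i Q_{i,t}\nabla^{7-i}=[\nabla^3+P_1\nabla+\hat P_0,\,Q]+P_\tau .
\]
The coefficients of $\nabla^5$ and $\nabla^4$ give
\begin{align*}
Q_{2,t}&\simeq P_1Q_2'-5Q_2P_1'\simeq0,\\
Q_{3,t}&\simeq-10Q_2P_1''+P_1Q_3'-4Q_3P_1'-5Q_2\hat P_0'\simeq0 .
\end{align*}
Finally, $P_1=3(B-A_x-A^2)\simeq3\rho_1$, and $P_0=C-A_{xx}-3AA_x-A^3-AP_1$ gives $\hat P_0\simeq\rho_2$.
\end{proof}

Except in Section~\ref{sec:obstruct}, we take $\u=\mathrm{diag}(a,b)$ and $V=\Cnum E_{12}$. Then $a$ and $b$ are two independent solutions of the real reduction, and either may be set to zero. We use two facts.
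\begin{itemize}
\item[(D1)] A conserved density whose terms of degree at most two are $\simeq0$ is itself $\simeq0$. If the real reduction is linear, every homogeneous part of degree at least three of a conserved density is $\simeq0$.
\item[(D2)] If the real reduction is nonlinear and $\mu_0a^2+\mu_1ab+\mu_2b^2$ is conserved, then $\mu_1=0$.
\end{itemize}
For (D1), the lowest non-trivial part (or any such part, in the linear case) is conserved by $a_t=a_{xxx}$, $b_t=b_{xxx}$. Its symbol times $\sum\xi_i^3$ thus vanishes on $\sum\xi_i=0$. In three or more variables the symbol must itself vanish there, so that part is a total derivative. For (D2), the part of the $t$-derivative linear in $b$ is $\simeq\mu_1b\,f[a]$.

\subsection{An exponential test}

Suppose the real reduction is linear. Let $a$ and $b$ be real multiples of $E=e^{x+t}$, and solve $v_t=Pv$ by
\[
v=e^{\eta x+\eta^3t}\sum_{j\geq0}v_j(\eta)E^j,\qquad v_0=1 .
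\]
Then $j!\,v_jE_{12}$ is the value of $U_I$ at $\xi=(1,\dots,1,\eta)$. By (T1) and Lemma~\ref{lem:G}, $U_I$ has poles only on $\xi_i=0$ and $\xi_i+\xi_{i'}=0$. Hence $v_j$ can have poles only at $\eta=0,-1$. The recursion for $v_j$ divides by
\[
\Gamma_j=(\eta+j)^3-\eta^3-j=j(3\eta^2+3j\eta+j^2-1),
\]
and $\Gamma_4$ vanishes at $\eta=-2\pm i$.

In particular, if $P=\partial_x^3+E^2(\mu_1\partial_x+\mu_0)$ with real $\mu_0,\mu_1$, then
\[
v_4=\frac{(\mu_1(\eta+2)+\mu_0)(\mu_1\eta+\mu_0)}{\Gamma_2\Gamma_4}.
\]
Regularity at $-2\pm i$ gives:
\begin{itemize}
\item[(D3)] In this situation, $\mu_0=\mu_1=0$.
\end{itemize}

\section{KdV scaling-weight equations}\label{sec:kdv}

For $w=2$ the general equation is $\u_t=\u_{xxx}+l\,\u\u_x+r\,\u_x\u$, so $p=r\xi+l\eta$. Condition \eqref{Zp} reads $(r-l)l=(r-l)r=0$. Hence $l=r$, and a scaling of $\u$ gives \eqref{kdv}.

\section{mKdV scaling-weight equations}\label{sec:mkdv}

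For $w=1$, a term $\u^4$ is excluded by \eqref{scalar}. This leaves
\begin{equation}\label{w1}
\u_t=\u_{xxx}+3(l\,\u\u_x+r\,\u_x\u)_x+3z\,\u_x^2+3(c_0\u^2\u_x+c_1\u\u_x\u+c_2\u_x\u^2).
\end{equation}
Put $s=l+r$ and $c=c_0+c_1+c_2$. The real reduction has $f[a]=3s(aa_x)_x+3za_x^2+3ca^2a_x$, and \eqref{Zp} gives $zl=zr=0$.

\subsection{Conditions from the quaternion subalgebra}

The linearization has the coefficients
\begin{align*}
A&=la+rb,\qquad B=(s+z)(a+b)_x+c_0a^2+c_1ab+c_2b^2,\\
C&=3(ra_{xx}+lb_{xx})+3(a+b)(c_0b_x+c_2a_x)+3c_1(aa_x+bb_x).
\end{align*}
Therefore
\[
\rho_1\simeq(c_0-l^2)a^2+(c_1-2lr)ab+(c_2-r^2)b^2,\qquad(a^2)_t\simeq6(z-s)aa_x^2 .
\]
If $z=0$, then $\Sigma\simeq c(la^3+rb^3)$. For $b=0$, and for $a=0$, the density $\rho_2$ is then equivalent to a multiple of a cube. By (D1),
\begin{equation}\label{cubes}
l(c+2l^2-3c_0)=0,\qquad r(c+2r^2-3c_2)=0\qquad(z=0).
\end{equation}
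By \eqref{scalar}, there are four cases.

\medskip\noindent\emph{Case $z\neq0$, $s=c=0$.}
Here $l=r=0$. The densities $a^2$ and $b^2$ are not conserved, so with (D2) we get $c_0=c_1=c_2=0$. After scaling, this is \eqref{pkdv}.

\medskip\noindent\emph{Case $s\neq0$, $z=0$, $c=s^2$.}
In the same way, $c_0=l^2$, $c_1=2lr$ and $c_2=r^2$. Then \eqref{cubes} reads $lr(2l+r)=lr(l+2r)=0$, so $lr=0$. After scaling, this is \eqref{burgers} or its reversal.

\medskip\noindent\emph{Case $s=z=0$, $c\neq0$.}
By (D2), $c_1=-2l^2$.

If $l\neq0$, then \eqref{cubes} gives $c_0=c_2=\frac13(c+2l^2)$. Summing the $c_i$ gives $c=-2l^2$, so $c_0=c_2=0$. After scaling, this is \eqref{mkdv2}.

If $l=0$, then $\rho_2\simeq3(c_0-c_2)ab_x$. The part of $(ab_x)_t$ linear in $b$ is $\simeq-3cb(a^2a_x)_x\not\simeq0$. Hence $c_0=c_2$, and after scaling we have \eqref{mkdv}.

\medskip\noindent\emph{Case $s=z=c=0$.}
The real reduction is linear. If $l=0$, then (D3) gives $c_0a^2+c_1ab+c_2b^2=0$, so the equation is linear.

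If $l\neq0$, then \eqref{cubes} gives $c_0=c_2=\frac23l^2$ and $c_1=-\frac43l^2$. With $la=E$ and $b=0$, we have
\[
P=\partial_x^3+3E\partial_x^2+2E^2\partial_x-3E-2E^2 ,
\]
and the exponential test has the recursion
\[
\Gamma_jv_j=-3(\eta+j)(\eta+j-2)v_{j-1}-2(\eta+j-3)v_{j-2}.
\]
It yields
\begin{gather*}
v_1=-\frac{\eta-1}{\eta},\qquad v_2=\frac{(\eta-1)(3\eta+4)}{6(\eta+1)^2},\qquad v_3=-\frac{\eta-1}{6(\eta+1)},\\
v_4=\frac{(\eta-1)(3\eta^2+12\eta+16)}{72(\eta+1)(\eta^2+4\eta+5)} .
\end{gather*}
Thus $v_4$ has poles at $-2\pm i$, and this case is excluded.

\subsection{The obstruction from non-associativity}\label{sec:obstruct}

It remains to exclude \eqref{mkdv2} and \eqref{burgers} over $\Onum$. The reversal of \eqref{burgers} is then excluded by conjugation (A.4).

Apply \eqref{At} with $\u\in\Hnum$ and $V=\Hnum\ell$. For \eqref{w1}, $A=l\,\Lm(\u)+r\,\Rm(\u)$, where $\Lm$ and $\Rm$ denote left and right multiplication. By (A.3),
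\[
A(\mathbf v\ell)=(\mathbf v\mathbf y)\ell,\qquad\mathbf y=l\u+r\bar\u .
\]
Solving \eqref{At} degree by degree shows that $\Sigma$ has the same form, $\Sigma(\mathbf v\ell)=(\mathbf v\mathbf s)\ell$. Right multiplication reverses commutators, so $\mathbf y_t=\mathbf s_x-[\mathbf y,\mathbf s]$.

Modulo scalars, $\mathbf y\equiv\nu\u$ with $\nu=l-r$. Hence $\mathbf S=\mathbf s/\nu$ satisfies
\[
\mathbf S_x\equiv\u_t+\nu[\u,\mathbf S].
\]
Its parts of degree one and two are $\u_{xx}$ and $3(l\u\u_x+r\u_x\u)+\nu[\u,\u_x]$. In degree three, we find that
\[
\kappa_0\u^2\u_x+\kappa_1\u\u_x\u+\kappa_2\u_x\u^2
\]
must be a total derivative modulo scalars, where
\[
(\kappa_0,\kappa_1,\kappa_2)=
\begin{cases}
(10,-26,10)&\text{for \eqref{mkdv2}, with }\nu=2,\\
(7,-5,1)&\text{for \eqref{burgers}, with }\nu=1.
\end{cases}
\]
For $\u=aE_{11}+vE_{12}$, the $E_{12}$ entry of this expression is $\kappa_0a^2v_x+(\kappa_1+\kappa_2)aa_xv$. That is a total derivative only if $2\kappa_0=\kappa_1+\kappa_2$, which fails in both cases.

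\section{Ibragimov-Shabat scaling-weight equations}\label{sec:is}

For $w=\frac12$, a term $\u^7$ is excluded by \eqref{scalar}. This leaves
\begin{align*}
\u_t={}&\u_{xxx}+3(\alpha_0\u^2\u_{xx}+\alpha_1\u\u_{xx}\u+\alpha_2\u_{xx}\u^2)\\
&+3(\beta_0\u\u_x^2+\beta_1\u_x\u\u_x+\beta_2\u_x^2\u)+3\textstyle\sum_{i=0}^4\gamma_i\u^{4-i}\u_x\u^i ,
\end{align*}
with $\sum\alpha_i=s$, $\sum\beta_i=3s$ and $\sum\gamma_i=s^2$. Let subscripts on $B$ and $C$ indicate the degree. Then $B=B_2+B_4$, $C=C_2+C_4$, and
\begin{align*}
A&=\alpha_0a^2+\alpha_1ab+\alpha_2b^2,\qquad B_4=\textstyle\sum\gamma_ia^{4-i}b^i,\\
B_2&=(\beta_0a+\beta_2b)(a+b)_x+\beta_1(aa_x+bb_x)\simeq(\beta_0-\beta_2)ab_x,\\
\tfrac13C_2&=(a+b)(\alpha_0b_{xx}+\alpha_2a_{xx})+\alpha_1(aa_{xx}+bb_{xx})+\beta_0b_x^2+\beta_1a_xb_x+\beta_2a_x^2 .
\end{align*}
Each term of $C_4$ has exactly one derivative.

\medskip\noindent\emph{Case $s=0$.}
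The real reduction is linear, and $\Sigma$ is quadratic. By (D1), the quartic part of $\rho_1$ gives $B_4=A^2$. The sextic part of $\rho_2$ is then $-A^3$. So $A=0$, and all $\alpha_i$ and $\gamma_i$ vanish.

Now (D3) gives $(\beta_0+\beta_1)a^2+(\beta_0+\beta_2)ab+(\beta_1+\beta_2)b^2=0$. Hence all $\beta_i$ vanish, and the equation is linear.

\medskip\noindent\emph{Case $s\neq0$.}
Since $A$ is conserved, (D2) gives $\alpha_1=0$. Write $l=\alpha_0$ and $r=\alpha_2$. The real reduction has the conservation law
\[
(a^2)_t=(2aa_{xx}-a_x^2+6sa^3a_x+s^2a^6)_x ,
\]
which determines $\Sigma$. Set $b=0$. Then $\rho_1\simeq(\gamma_0-l^2)a^4$, so $\gamma_0=l^2$ by (D1), and
\[
\rho_2\simeq3(\beta_2-s)a_x^2+l(s^2-l^2)a^6 .
\]
The quartic part of $(a_x^2)_t$ is $\simeq-6sa^2a_{xx}^2-18saa_x^2a_{xx}$. This is nonlinear in its highest derivative, so it is not a total derivative. Hence $\beta_2=s$, and (D1) gives $l(s^2-l^2)=0$.

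Setting $a=0$ gives in the same way $\beta_0=s$ and $r(s^2-r^2)=0$. Since $l+r=s$, it follows that $lr=0$ and $\beta_1=s$. By conjugation we may assume $l=s$ and $r=0$.

Return to general $a,b$. Now $B_2\simeq0$, so (D1) gives $B_4=A^2=s^2a^4$. Thus $\gamma_0=s^2$ is the only non-zero $\gamma_i$, and
\[
C_4=3s^2(a^3+a^2b+ab^2+b^3)b_x .
\]
The quadratic part of $\rho_2$ is $\simeq3sa_x^2-3sa_x^2=0$, so (D1) requires $\rho_2\simeq0$. But $\Sigma$, $A^3$ and $AB$ have degree at least two in $a$. The quartic part of $\rho_2$ linear in $a$ is therefore $3s^2ab^2b_x\not\simeq0$. This contradiction excludes the weight $\frac12$.

\section{The hierarchies and their Lax pairs}\label{sec:results}

Propositions~\ref{prop:sym}, \ref{prop:lax} and \ref{prop:third}, with Sections~\ref{sec:tests}--\ref{sec:is}, prove that each of (a) and (b) implies (c) in Theorem~\ref{thm:O}. They also prove the necessity in Theorem~\ref{thm:H}. We turn to the converses.

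By (A.2), the matrix $R=\Lm(\u)$ satisfies \eqref{kdv}, \eqref{pkdv} or \eqref{mkdv} whenever $\u$ does. In these three cases, respectively, put
\[
W=R,\qquad W=R_x,\qquad W=\kappa R_x+\sigma R^2\quad(\kappa^2=-\sigma).
\]
Then $W$ solves the matrix KdV equation $W_t=W_{xxx}+3(W^2)_x$. In the last case this follows from the Miura identity
\[
W_t-W_{xxx}-3(W^2)_x=\big(\kappa\partial_x+\sigma\{R,\cdot\}\big)\big(R_t-R_{xxx}-3\sigma\{R^2,R_x\}\big).
\]
Hence each equation has the Lax pair
\[
L=\partial_x^2+W,\qquad M=4\partial_x^3+6W\partial_x+3W_x .
\]
It is non-degenerate, because $\Lambda(-2,1)(\cc)$ is a non-zero multiple of $\Lm(\cc)$. By Propositions~\ref{prop:lax} and \ref{prop:third}, there are flows of all odd orders. They commute, so each has a higher symmetry.

For odd $n$, let $M_n=2^{n-1}(L^{n/2})_+$. The Gelfand-Dickey equation $L_\tau=[M_n,L]$ is a matrix flow $W_\tau=K_n[W]$, with linear part $\partial_x^nW$, that commutes with the matrix KdV equation \cite{GD}. Differentiate $W$ along the octonion flow of order $n$. The difference $W_\tau-K_n[W]$ solves the linearized matrix KdV equation and has no term linear in $\u$. Its lowest symbol is annihilated by $G_3$, so the difference is zero. Thus $(L,M_n)$ is a non-degenerate Lax pair for the flow of order $n$.

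A flow of even order would make $U_{12}$ and $U_{123}$ regular along $\delta=0$. But with all $\cc_i=1$, \eqref{rec} gives
\[
U_{123}=\frac{12\,\xi_{123}^2}{\xi_1\xi_2\xi_3\,G_3(\xi_1,\xi_2,\xi_3)},\qquad
U_{12}=-\frac{2}{\delta},\qquad
U_{123}=-\frac{12\sigma\,\xi_{123}}{G_3(\xi_1,\xi_2,\xi_3)}
\]
for \eqref{kdv}, \eqref{pkdv} and \eqref{mkdv}, respectively. Each has a pole there. This completes the proof of Theorem~\ref{thm:O}.

Over any associative algebra, \eqref{mkdv2} has a flow of order five \cite{OS,SheSok}, and \eqref{burgers} commutes with the Burgers equation $\u_\tau=\u_{xx}+2\u\u_x$ \cite{OS,OW}. The same holds with products reversed. Together with the flows just constructed, this completes the proof of Theorem~\ref{thm:H}.

\section{Concluding remarks}\label{sec:conclude}

Every integrable octonion equation \eqref{eqn} depends only on the anticommutator product. That product makes $\Onum$ a special Jordan algebra, so the surviving hierarchies are of Svinolupov's type \cite{Svi}. The commutator enters integrable equations over $\Hnum$, through \eqref{mkdv2} and \eqref{burgers}, but neither equation stays integrable under the doubling from $\Hnum$ to $\Onum$.

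Condition \eqref{nondeg} is easy to test for Lax pairs built from octonion products, as in \cite{ALW}. For these, $\Lambda(\zeta-1,1)=\alpha\Lm+\beta\Rm$, which is injective exactly when $\alpha+\beta\neq0$. Such a pair is therefore non-degenerate exactly when its real reduction is. The families \eqref{fam1}--\eqref{fam2} show that (b) cannot be weakened to allow all Lax pairs.

The classification does not cover equations containing the conjugate $\bar\u$ or non-real constants, nor weights $w\leq0$. Propositions~\ref{prop:sym}--\ref{prop:lax} carry over to equations with $\bar\u$, since their proofs do not use the product. Section~\ref{sec:reduce} does not carry over, because it relies on the form of $f^{(2)}$.

\appendix
\section*{Appendix: Octonion product identities}

The following facts can be found in \cite{Sch}.
\begin{itemize}
\item[(A.1)] Any two octonions generate an associative subalgebra (Artin's theorem).
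\item[(A.2)] $\Lm(\mathbf a^2)=\Lm(\mathbf a)^2$, and hence $\Lm(\{\mathbf a,\mathbf b\})=\{\Lm(\mathbf a),\Lm(\mathbf b)\}$.
\item[(A.3)] $\Onum=\Hnum\oplus\Hnum\ell$, with $\mathbf a(\mathbf b\ell)=(\mathbf b\mathbf a)\ell$ and $(\mathbf b\ell)\mathbf a=(\mathbf b\bar{\mathbf a})\ell$ for $\mathbf a,\mathbf b\in\Hnum$.
\item[(A.4)] $\overline{\mathbf a\mathbf b}=\bar{\mathbf b}\,\bar{\mathbf a}$. So $\u\to\bar\u$ reverses all products in an equation and in its flows.
\end{itemize}

\end{document}
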